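# Marton's Coding Is Not Optimal for Covert Communication over Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider covert communication over two-receiver discrete memoryless broadcast channels (DM-BCs) with a warden. Covertness is known to reduce multiple-access and interference channels to point-to-point problems. We prove that it gives no such simplification for the general DM-BC: finding the covert capacity region and finding the ordinary capacity region under input costs reduce to each other. As a consequence, Marton's inner bound, the best known covert scheme, is strictly suboptimal for some channels. On the positive side, we find the covert capacity region of less noisy channels, more capable channels, and all channels with binary input and outputs. The last result is extended to the binary X channel.

## I. Introduction

In covert communication, messages must be delivered reliably while a warden remains unable to tell whether anything is being sent. Over a point-to-point channel, this limits both the number of non-idle input symbols and the number of message bits to order $\sqrt n$ in $n$ channel uses. The exact constant is known [1]–[3].

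In a network, the same constraint can make a hard problem easy. The covert region of the multiple-access channel needs no sum-rate bound [4]. For the interference channel, Cho and Lee [5] proved that treating interference as noise (TIN) is optimal. Their idea is that covertness forces sparse signals, and that independent sparse signals hardly disturb one another.

For the DM-BC, the covert problem has been solved only in special cases. Tan and Lee [6] gave a condition under which time division is optimal. Steinberg and Wigger [7] found the region of degraded channels, where superposition coding can do better. Most recently, Marton's inner bound [9] was evaluated in the covert limit [8]. Two questions remain:

- Does covertness make the general DM-BC tractable?
- Is Marton's scheme optimal under covertness?

Huang, Liu and Liu [10] showed that Marton's scheme is suboptimal without a warden, but this does not answer the second question. The Han–Kobayashi scheme is also suboptimal without a warden [11], and that gap disappears under covertness by [5].

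In this paper, we answer both questions negatively. We apply the idea of [5] to many independent sparse codes sent by one transmitter, which reduces the covert problem to an ordinary one with an explicit error bound. We then construct, from any ordinary DM-BC, covert channels that recover its capacity region and its Marton region. We also identify classes where covertness does give a single-letter answer. They include binary channels whose ordinary capacity region is unknown.

The use of divergences for channels with a free input symbol is due to Verdú [12], and was applied to broadcast channels in [13]. The minimax and dual forms of Marton's bound follow [14], [15]. A sign-change argument similar to ours was used for Poisson broadcast channels in [16].

Section II formulates the problem, and Section III states the results. Sections IV–VI contain the proofs. Section VII treats several transmitters, and Section VIII concludes.

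**Notation:** Logarithms are natural, $H_b$ is the binary entropy, $[N]=\{1,\dots,N\}$, and $[a]^+=\max(a,0)$. Sequences are written in boldface. For an input distribution $p$ and a channel $W$, the output distribution is $pW$.

## II. Problem Formulation

A DM-BC with a warden has a finite input alphabet $\mathcal X$ containing an "off" symbol $0$. Any other input is called a *pulse*. On input $x$, receiver $k\in\{1,2\}$ observes $Y_k\sim W_k(\cdot|x)$, and the warden's observation has law $Q_x$. All output alphabets are finite.

We make the usual assumptions for the square-root law: $W_k(\cdot|x)\ll W_k(\cdot|0)$, $Q_x\ll Q_0$, and $Q_0$ is outside the convex hull of $\{Q_x:x\ne0\}$. After deleting impossible outputs, put $\Lambda=1/\min_{k,y}W_k(y|0)$.

**Definition 1.** A code of length $n$ has independent uniform messages $M_k\in\mathcal M_k$ and an independent secret key $S$ of unrestricted finite length. A possibly randomized encoder maps $(M_1,M_2,S)$ to $\mathbf X\in\mathcal X^n$. Receiver $k$ estimates $M_k$ from $(\mathbf Y_k,S)$.

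Let $\hat Q^n$ be the law of the warden's observation. Fix $\delta_n\to0$ with $n\delta_n\to\infty$.

**Definition 2.** A pair $(L_1,L_2)$ is achievable if there are codes with vanishing average error probability such that
$$D(\hat Q^n\|Q_0^{\times n})\le\delta_n,\qquad \liminf_{n\to\infty}\frac{\log|\mathcal M_k|}{\sqrt{n\delta_n}}\ge L_k .$$
The covert capacity region $\mathcal L$ is the closure of the set of achievable pairs.

An *$m$-letter law* is a joint law of finite random variables $(T,U,V,\mathbf X)$ with $\mathbf X\in\mathcal X^m$. Its *Marton pentagon* $\mathcal R$ consists of the nonnegative pairs satisfying
$$R_1\le I(T,U;\mathbf Y_1),\qquad R_2\le I(T,V;\mathbf Y_2),\qquad R_1+R_2\le\Sigma,$$
where
$$\Sigma=\min_k I(T;\mathbf Y_k)+I(U;\mathbf Y_1|T)+I(V;\mathbf Y_2|T)-I(U;V|T).$$
Marton's theorem [9], [17, Ch. 8] says that these rates are achievable per block of $m$ letters, with codewords typical for the law.

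For $x\neq0$, let $\pi(x)$ be the expected number of occurrences of $x$ in $\mathbf X$. Define
$$w=\sum_{x\ne0}\pi(x),\qquad \|\pi\|^2=\sum_z\frac{\big(\sum_{x\ne0}\pi(x)(Q_x(z)-Q_0(z))\big)^2}{2Q_0(z)} .$$
By our assumptions, $w/\|\pi\|$ lies between two positive constants.

Let $\mathcal L^{(m)}$ be the closure of the union of $\mathcal R/\|\pi\|$ over all $m$-letter laws with $w>0$. We call $\mathcal L^{(1)}$ the *covert Marton region*. To *dilute* a law is to use it with probability $s$, send zeros otherwise, and record the choice in $T$. Dilution multiplies $\pi$ by $s$ and the pentagon by at least $s$. Thus $\mathcal L^{(1)}$ is also the limit of Marton's bound at vanishing pulse probability.

For $\lambda\ge1$, put
$$\Psi_\lambda=(\lambda-1)I(T,U;\mathbf Y_1)+\Sigma .$$
This bounds $\lambda R_1+R_2$ on $\mathcal R$. It is attained at $R_1=I(T,U;\mathbf Y_1)$, $R_2=\Sigma-R_1$ if this $R_2$ is nonnegative. Otherwise, serving receiver 1 alone with the same input law does better. Weighted sum rates are therefore suprema of $\Psi_\lambda$.

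Write $L_\lambda$ and $L_\lambda^{\mathrm M}$ for the maxima of $\lambda L_1+L_2$ over $\mathcal L$ and $\mathcal L^{(1)}$. Weights $\lambda<1$ are handled by exchanging the receivers.

For an *ordinary* DM-BC, which has no warden, take a reward $c:\mathcal X\to[0,\infty)$ and write $c(\mathbf X)=\sum_ic(X_i)$. Define
$$C_{\lambda,c}=\sup_{m}\ \sup_{m\text{-letter laws}}\frac{\Psi_\lambda+\mathbb Ec(\mathbf X)}{m},$$
and let $C^{\mathrm M}_{\lambda,c}$ be the same supremum with $m=1$. By Marton's theorem and Fano's inequality, $C_{\lambda,0}$ is the weighted sum capacity. The values for general $c$ are the Lagrangian description of capacity under input costs.

## III. Main Results

The first theorem expresses the covert region through the ordinary channel.

**Theorem 1.**

(a) $\mathcal L$ is the closure of $\bigcup_m\mathcal L^{(m)}$.

(b) There is a constant $\kappa$, computable from the channel, with the following property. For $0<t<1/(4+4\Lambda)$, every point of $\mathcal L$ is within $\kappa t\log(1/t)$, in each coordinate, of a point of $\mathcal R/\|\pi\|$ for some $m$-letter law with $w\ge tm$.

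The second theorem goes the other way. Fix an ordinary DM-BC $(\mathcal X,W_1,W_2)$, a weight $\lambda\ge1$ and a reward $c$. Choose fully supported output distributions $q=(q_1,q_2)$, and an integer $N$ such that
$$b:=(\lambda+1)\log N>\max c .$$
Define a DM-BC with a warden, $\mathcal W_{q,N}$, as follows.

- The inputs are a new symbol $0$ and the pulses $(x,\beta_1,\beta_2)\in\mathcal X\times[N]^2$. We call $\beta_1,\beta_2$ the *labels*.
- Receiver $k$ observes $(Y_k,B_k)$. On a pulse, $Y_k\sim W_k(\cdot|x)$ and $B_k=\beta_k$. On input $0$, $Y_k\sim q_k$ and $B_k$ is uniform. The four outputs are independent given the input.
- The warden observes one bit. It equals $1$ with probability $1/3$ on input $0$, and with probability $1-2c(x)/(3b)$ on a pulse.

**Theorem 2.** For every ordinary DM-BC,
$$C_{\lambda,c}=\inf_{q,N}\big[L_\lambda(\mathcal W_{q,N})-b\big],\qquad C^{\mathrm M}_{\lambda,c}=\inf_{q,N}\big[L^{\mathrm M}_\lambda(\mathcal W_{q,N})-b\big].$$

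**Corollary 1.** There is a DM-BC with a warden whose covert capacity region strictly contains its covert Marton region.

**Corollary 2.** Consider rational channels, weights and rewards. An algorithm that approximates $L_\lambda$ to any given precision for all channels exists if and only if one exists for $C_{\lambda,c}$.

We next give classes with a single-letter region. Put $f_k(p)=D(pW_k\|W_k(\cdot|0))$. For a single-letter law, let $d_k(A)=\mathbb Ef_k(P_{X|A})$. The *superposition region* $\mathcal S$ is the closure of the set of pairs $(R_1,R_2)/\|\pi\|$ satisfying
$$R_2\le d_2(V),\qquad R_1+R_2\le d_1(X)-[d_1(V)-d_2(V)]^+ \tag{1}$$
for some law of $(V,X)$.

For $\mathcal X=\{0,1\}$, identify $p$ with the probability of $1$. Put $D_k=f_k(1)$, $h_k(p)=f_k(p)/p$ with $h_k(0)=0$, and $g=h_1-h_2$. Number the receivers so that $D_1\ge D_2$. Then $\mathcal S$ is $\sqrt{2/\chi^2(Q_1\|Q_0)}$ times the *per-pulse region*
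$$\bigcup_{\mu}\big\{(R_1,R_2):\ R_2\le\mathbb E_\mu h_2,\ \ R_1+R_2\le D_1-[\mathbb E_\mu g]^+\big\}, \tag{2}$$
where $\mu$ ranges over distributions on $[0,1]$. To see this, weight each value $p$ of $P(X=1|V)$ by its share of the pulses.

**Theorem 3.**

(a) $\mathcal L=\mathcal S$ if $f_1\ge f_2$, or if $I(X;Y_1)\ge I(X;Y_2)$ for every input distribution (more capable). The first condition holds for all less noisy channels.

(b) For binary input, $\mathcal L=\mathcal S$ if and only if $g\ge0$ on $[0,1]$ or $g\le g(1)$ on $[0,1]$.

(c) If the input and both receivers' outputs are binary, then $\mathcal L=\mathcal S$.

We add three comments.

1) The warden enters only through $\|\pi\|$. Theorem 1(b) shows that the vanishing pulse density is inessential too, because sparse codes can be overlaid and decoded by TIN.

2) Independent transmitters cannot make their pulses coincide, which is why the interference channel decouples. In a DM-BC, one pulse can depend on both messages. If both receivers know the pulse positions, they face an ordinary broadcast problem there.

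3) The last observation gives only the easy half of Theorem 2. The symbol $0$ is free and can be mistaken for a pulse, so a covert code has options that an ordinary code lacks. The labels remove this advantage: using both labels fully forces both receivers to locate almost all pulses.

**Remark 1.** We do not give a single-letter formula for the general covert region. By Corollary 2, any computable formula would also solve the ordinary broadcast problem. The region also remains unknown for binary-input channels that fail both conditions in Theorem 3(b).

## IV. Proof of Theorem 1

### A. Relation to the Interference Channel with a Warden [5]

We use the same description of the warden as [2], [4], [5]. Let $Q_p=Q_0+\sum_{x\ne0}p(x)(Q_x-Q_0)$. Taylor's formula gives
$$D(Q_p\|Q_0)=(1+o(1))\|p\|^2\qquad\text{as }\sum_{x\ne0}p(x)\to0. \tag{3}$$

We also extend $d_k$ to $m$ letters. For reference laws $q_k$, put
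$$d_k(A)=\mathbb E\,D(P_{\mathbf Y_k|A}\|q_k^{\times m}),$$
and write $d_k(\emptyset)$ when there is no conditioning. If the channel has an off symbol, the reference is the output law under that symbol. The chain rule and convexity give two facts.

**(F1)** $d_k(A,A')=d_k(A)+I(A';\mathbf Y_k|A)$.

**(F2)** Suppose that $A-\mathbf X-\mathbf Y_k$ is a Markov chain and that each pulse has output divergence at most $K$ from the reference. Delete a set of coordinates determined by $A$. Then $d_k(A)$ falls by at least $0$ and at most $K$ times the expected number of deleted pulses.

### B. Achievability

Fix an $m$-letter law, a rate pair in its pentagon, and $\eta>0$. Use a Marton code of $\ell=\lfloor(1-\eta)\sqrt{n\delta_n}/\|\pi\|\rfloor$ blocks. With probability tending to one, its codeword contains $\ell\pi(x)(1+o(1))$ copies of each pulse $x$.

The encoder draws an i.i.d. sequence of length $n$ in which pulse $x$ has probability $(1+\eta)\ell\pi(x)/n$. Since $\ell\to\infty$ and $m\ell=o(n)$, this sequence contains enough copies of every symbol with probability tending to one. In that event, the encoder rearranges it to begin with the codeword. In every case, it then applies a uniform permutation specified by the key.

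The receivers undo the permutation and decode the first $m\ell$ positions. The transmitted sequence is exactly i.i.d., so by (3) the warden's divergence is $(1-\eta^2)^2\delta_n(1+o(1))$. Letting $\eta\to0$ proves $\mathcal L^{(m)}\subseteq\mathcal L$.

### C. Converse

For a code of length $n$, the chain rule and convexity give
$$\delta_n\ge\sum_iD(\hat Q_i\|Q_0)\ge nD(Q_{\pi/n}\|Q_0),$$
where $\hat Q_i$ is the warden's marginal at time $i$. The convex hull assumption forces $w/n\to0$. Hence (3) yields $\|\pi\|\le(1+o(1))\sqrt{n\delta_n}$. Fano's inequality gives
$$(1-o(1))\log|\mathcal M_k|\le I(M_k;\mathbf Y_k|S)+\log2 .$$
The pair of mutual informations on the right lies in the pentagon of $(T,U,V)=(S,M_1,M_2)$. This proves part (a).

It also shows that every point of $\mathcal L$ is dominated, up to an arbitrarily small error, by a point of the form
$$\frac{\big(I(U;\mathbf Y_1|T),\,I(V;\mathbf Y_2|T)\big)}{\|\pi\|},\qquad U\text{ and }V\text{ independent given }T. \tag{4}$$

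### D. Treating Interference as Noise

The next lemma bounds the effect of a disturbance by the number of pulses, whatever the block length. Put $K=\log\Lambda$.

**Lemma 1.** Let $W$ be either receiver's channel, and let $W'=(1-\tau)W+\tau R$. Suppose $R(\cdot|0)=W(\cdot|0)$ and $R(\cdot|x)\ll W(\cdot|0)$. Then every $m$-letter law satisfies
$$I(U;\mathbf Y'|T)\ge I(U;\mathbf Y|T)-\big(2K\tau+H_b(\tau)\big)w .$$

*Proof.* Let $\mathbf E$ be the i.i.d. Bernoulli($\tau$) sequence marking the positions where $R$ is used. Write $d$ and $d'$ for the divergences of $\mathbf Y$ and $\mathbf Y'$. The two outputs have the same law on unmarked positions, so (F2) gives
$$|d'(A,\mathbf E)-d(A)|\le K\tau w\qquad\text{for }A=T\text{ and }A=(T,U).$$
Where the input is $0$, the output is independent of the mark. Hence
$$I(\mathbf E;\mathbf Y'|T,U)\le I(\mathbf E;\mathbf Y'|\mathbf X)\le H_b(\tau)w .$$
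By (F1), $d'(T,U)\ge d(T,U)-(K\tau+H_b(\tau))w$, while $d'(T)\le d'(T,\mathbf E)\le d(T)+K\tau w$. Subtracting proves the lemma. ∎

Now fix an $m$-letter law as in (4), and put $s=2t$. Take $r=\lfloor sn/w\rfloor$ independent copies of the law. Place copy $j$ on $m$ of $n$ positions by a uniform random injection, and include the injection in $T_j$. At each position, send a pulse if exactly one copy has a pulse there, and send $0$ otherwise.

Consider the $m$ positions of one copy as $n\to\infty$. Each other copy puts pulse $x$ on a given position with probability $\pi(x)/n$. It puts two or more pulses on these $m$ positions with probability $O(n^{-2})$. The numbers of interfering pulses at the $m$ positions therefore converge to independent Poisson($s$) variables.

Thus the channel seen by the copy converges to a memoryless channel with output laws
$$e^{-s}W(\cdot|x)+(1-e^{-s})W(\cdot|0)\quad(x\ne0),$$
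$$(1-se^{-s})W(\cdot|0)+se^{-s}(\pi/w)W\quad(x=0).$$

The second law is at most $(1+\Lambda s)W(\cdot|0)$ pointwise. Let the receiver keep each output with probability $1/(1+\Lambda s)$. Otherwise it resamples from the fixed distribution that restores the law under input $0$ to $W(\cdot|0)$. The resulting channel satisfies Lemma 1 with $\tau=(1+\Lambda)s<1/2$.

Independence of the copies gives
$$I(U_1,\dots,U_r;\mathbf Y_1|T_1,\dots,T_r)\ge\sum_jI(U_j;\mathbf Y_1|T_j),$$
and likewise for receiver 2. The overlaid law has pulse vector $re^{-s}\pi(1+o(1))$, and its pulse density tends to $se^{-s}>t$. Its point (4) is therefore at least the original point minus
$$\big(2K\tau+H_b(\tau)\big)w/\|\pi\|+o(1)$$
in each coordinate. This proves part (b). ∎

## V. Proof of Theorem 2

For $\alpha\in[0,1]$ and reference laws $q$, define
$$\Gamma=\lambda d_1(T,U)+d_2(T,V)-I(U;V|T)-\alpha d_1(T)-(1-\alpha)d_2(T).$$
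Let $\Psi_{\lambda,\alpha}$ be $\Psi_\lambda$ with $\min_kI(T;\mathbf Y_k)$ replaced by $(1-\alpha)I(T;\mathbf Y_1)+\alpha I(T;\mathbf Y_2)$. By (F1),
$$\Gamma=\Psi_{\lambda,\alpha}+(\lambda-\alpha)d_1(\emptyset)+\alpha d_2(\emptyset)\ge\Psi_\lambda. \tag{5}$$

On the ordinary channel, let $\gamma_\infty(\alpha,q)$ be the supremum of $(\Gamma+\mathbb Ec(\mathbf X))/m$ over all $m$ and all laws. Let $\gamma_1(\alpha,q)$ be the supremum for $m=1$. Deterministic inputs show that both are at least $\max c$.

### A. A Dual Form of the Ordinary Problem

**Lemma 2.** $\inf_{\alpha,q}\gamma_1=C^{\mathrm M}_{\lambda,c}$ and $\inf_{\alpha,q}\gamma_\infty=C_{\lambda,c}$.

*Proof.* By (5), the infima are at least the stated values. For the reverse inequalities, associate to a law the vector $v=(p,a_1,a_2,\rho)$. Here $p$ is its average input distribution, $a_k=H(\mathbf Y_k|T)/m$, and
$$m\rho=\lambda I(U;\mathbf Y_1|T)+I(V;\mathbf Y_2|T)-I(U;V|T).$$
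We may require $\rho\ge0$, since constant $U,V$ give $\rho=0$.

The closure of the set of these vectors is compact and convex. Convexity follows by time sharing within $T$ when $m=1$, and by concatenating independent blocks when $m$ is unrestricted. The objective $(\Gamma+\mathbb Ec)/m$ equals
$$(\lambda-\alpha)\big(\mathbb E_{pW_1}[-\log q_1]-a_1\big)+\alpha\big(\mathbb E_{pW_2}[-\log q_2]-a_2\big)+\rho+\mathbb E_pc .$$
It is affine in $v$ and convex in $q$. Its infimum over $q$ is
$$F(v,\alpha)=(\lambda-\alpha)\big(H(pW_1)-a_1\big)+\alpha\big(H(pW_2)-a_2\big)+\rho+\mathbb E_pc,$$
which is concave in $v$ and affine in $\alpha$. Two applications of the minimax theorem [18] give
$$\inf_{\alpha,q}\gamma=\max_v\min_\alpha F(v,\alpha).$$
For $m=1$, we have $\min_\alpha F=\Psi_\lambda+\mathbb Ec$, which proves the first identity.

For general $m$, concatenate $\ell$ independent copies of a law. Permute all $\ell m$ positions uniformly at random, and include the permutation in $T$. This leaves $v$ unchanged. Each output sequence is now uniform within each type class, and its type converges in probability to $pW_k$. Hence $H(\mathbf Y_k)/(\ell m)\to H(pW_k)$, and
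$$(\Psi_\lambda+\mathbb Ec)/(\ell m)\to\min_\alpha F(v,\alpha).$$
This proves the second identity. ∎

### B. Achievability

Extend $c$ to the inputs of $\mathcal W_{q,N}$ by $c(0)=0$ and $c(x,\beta_1,\beta_2)=c(x)$. The choice of warden gives
$$\|\pi\|=w-\mathbb Ec(\mathbf X)/b. \tag{6}$$

Take an $m$-letter law on the ordinary channel with $\Psi_\lambda+\mathbb Ec\ge0$. Send its symbols as $m$ pulses with independent uniform labels, appending the first labels to $U$ and the second labels to $V$. The new weighted sum is $\Psi'_\lambda=\Psi_\lambda+bm$. By (6),
$$\frac{\Psi'_\lambda}{\|\pi\|}-b=\frac{\Psi_\lambda+\mathbb Ec}{\|\pi\|}\ge\frac{\Psi_\lambda+\mathbb Ec}{m}.$$
Thus $L_\lambda-b\ge C_{\lambda,c}$ and $L_\lambda^{\mathrm M}-b\ge C_{\lambda,c}^{\mathrm M}$ for all $q$ and $N$.

### C. Converse

**Lemma 3.** Fix $\alpha$ and $q$. There is a sequence $\epsilon_N\to0$ such that, for large $N$, every $m$-letter law on $\mathcal W_{q,N}$ satisfies
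$$\Gamma+\mathbb Ec(\mathbf X)\le(b+\gamma+\epsilon_N)w .$$
Here $\gamma=\gamma_1(\alpha,q)$ if $m=1$, and $\gamma=\gamma_\infty(\alpha,q)$ otherwise. The sequence does not depend on $m$.

*Proof.* Both sides are averages over the value of $T$, so we may take $T$ constant. Since $\gamma\ge\max c$, we may also assume $\Gamma>bw$. Put $K=\max_{k,x}D(W_k(\cdot|x)\|q_k)$. Let $\tilde d_k$ and $\tilde\Gamma$ denote the quantities computed from the outputs $\mathbf Y_k$ alone, without the labels.

*1) Removing the labels.* Put $U'=(U,\mathbf B_1)$ and $V'=(V,\mathbf B_2)$. With $u$ the uniform law on $[N]^m$, define
$$e_1=\mathbb ED(P_{\mathbf B_1|U}\|u),\qquad e_2=\mathbb ED(P_{\mathbf B_2|V}\|u).$$
The chain rule gives $d_1(U)=e_1+\tilde d_1(U')$ and $d_2(V)=e_2+\tilde d_2(V')$. It also gives
$$I(U';V')=I(U;V)+I(\mathbf B_1;V|U)+I(\mathbf B_2;U'|V).$$
Conditioning further on $\mathbf X$ shows that
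$$e_1+I(\mathbf B_1;V|U)\le w\log N,\qquad e_2+I(\mathbf B_2;U'|V)\le w\log N .$$
Since $d_k(\emptyset)\ge\tilde d_k(\emptyset)$, these relations yield
$$\Gamma\le bw+\tilde\Gamma(U',V'). \tag{7}$$
Moreover, $bw<\Gamma\le\lambda(e_1+Kw)+e_2+Kw$ and $e_k\le w\log N$. Therefore
$$e_k\ge\big(\log N-(\lambda+1)K\big)w,\qquad k=1,2. \tag{8}$$

*2) Both receivers locate the pulses.* Let $\mathcal P$ be the set of pulse positions. Define
$$G_i=N\,P(B_{1i}\mid U,B_1^{i-1}),\qquad \mathcal P_1=\{i:G_i\ge\sqrt N\}.$$
The set $\mathcal P_1$ is a function of $U'$, and $e_1=\sum_i\mathbb E\log G_i$.

Given $(U,B_1^{i-1})$, let $p_i$ be the probability of a pulse at time $i$. As a function of the label, $G_i$ is at least $1-p_i$ and has uniform average $1$. If $X_i=0$, the label is uniform. The inequalities of Jensen and Markov thus give
$$\mathbb E[\log G_i;\,X_i=0]\le0,\qquad \Pr(i\in\mathcal P_1,\,X_i=0)\le\frac{\mathbb Ep_i}{\sqrt N-1}.$$
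Also, $\log G_i\le\log N$ always, and $\log G_i<\frac12\log N$ outside $\mathcal P_1$. Hence
$$e_1\le w\log N-\tfrac12\log N\;\mathbb E|\mathcal P\setminus\mathcal P_1|.$$
With (8), we obtain
$$\mathbb E|\mathcal P\setminus\mathcal P_1|\le\frac{2(\lambda+1)K}{\log N}\,w,\qquad \mathbb E|\mathcal P_1\setminus\mathcal P|\le\frac{w}{\sqrt N-1}.$$
Define $\mathcal P_2$ from $V'$ in the same way, and put
$$\mathcal J=\mathcal P\cap\mathcal P_1\cap\mathcal P_2,\qquad \theta=\frac{4(\lambda+1)K}{\log N}+\frac1{\sqrt N-1}.$$
Then $\mathbb E|\mathcal P\setminus\mathcal J|\le\theta w$ and $\mathbb E|\mathcal P_k\setminus\mathcal J|\le\theta w$.

Take $N$ large enough that $\theta\le1/2$. Bound the conditional entropy of $\mathcal J$ by its cross entropy with the law that deletes each element of $\mathcal P_k$ independently with probability $\theta$. This gives
$$H(\mathcal J|U'),\ H(\mathcal J|V')\le\big(\theta\log(1/\theta)+2\theta\big)w. \tag{9}$$

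*3) Conditioning on the common positions.* By (F1), adding $\mathcal J$ to the conditioning cannot decrease $\tilde d_1(U')$ or $\tilde d_2(V')$. Furthermore,
$$\tilde d_k(\emptyset)\ge\tilde d_k(\mathcal J)-H(\mathcal J),$$
$$I(U';V')\ge I(U';V'|\mathcal J)+H(\mathcal J)-H(\mathcal J|U')-H(\mathcal J|V').$$
In $\tilde\Gamma$, the terms $\tilde d_k(\emptyset)$ carry weights $\alpha$ and $1-\alpha$, so the possibly large term $H(\mathcal J)$ cancels. We obtain
$$\tilde\Gamma(U',V')\le\tilde\Gamma(U',V'|\mathcal J)+H(\mathcal J|U')+H(\mathcal J|V'), \tag{10}$$
where $\tilde\Gamma(U',V'|\mathcal J)$ is the functional with $T=\mathcal J$.

*4) Returning to the ordinary channel.* The variables $(U',V',\mathcal J)$ are independent of $(\mathbf Y_1,\mathbf Y_2)$ given $\mathbf X$. Delete all coordinates outside $\mathcal J$. By (F2), this lowers $\tilde\Gamma(U',V'|\mathcal J)$ by at most $(\lambda+1)K\theta w$. It lowers the expected reward by at most $\theta w\max c$.

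For each value of $\mathcal J$, what remains is a $|\mathcal J|$-letter law on the ordinary channel. Its functional plus reward is at most $\gamma|\mathcal J|$, also when $\mathcal J$ is empty. Since $\mathbb E|\mathcal J|\le w$, inequalities (7), (9) and (10) prove the lemma with
$$\epsilon_N=\big((\lambda+1)K+\max c+4\big)\theta+2\theta\log(1/\theta).\qquad∎$$

By (5), (6) and Lemma 3,
$$\Psi_\lambda-b\|\pi\|\le(\gamma+\epsilon_N)w\le\frac{\gamma+\epsilon_N}{1-\max c/b}\,\|\pi\|.$$
Apply Theorem 1(a), let $N\to\infty$, and take the infimum over $\alpha$ and $q$. Lemma 2 gives both identities of Theorem 2. ∎

### D. Proofs of the Corollaries

For Corollary 1, we use the result of [10] that some finite two-receiver DM-BC has a private-message capacity region strictly larger than Marton's region. Both regions are closed and convex. After possibly exchanging the receivers, $C^{\mathrm M}_{\lambda,0}<C_{\lambda,0}$ for some $\lambda\ge1$. Theorem 2 then supplies $q$ and $N$ with
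$$L^{\mathrm M}_\lambda(\mathcal W_{q,N})-b<C_{\lambda,0}\le L_\lambda(\mathcal W_{q,N})-b .\qquad∎$$

For Corollary 2, both quantities can be approximated from below by enumerating rational laws. It suffices to produce upper bounds that converge to them.

If $L_\lambda$ is computable, Theorem 2 gives such bounds for $C_{\lambda,c}$. By continuity we may take $q$ rational. We may also perturb $c$ to make $c/b$ rational, because $C_{\lambda,c}$ is Lipschitz in $c$.

Conversely, suppose $C_{\lambda,c}$ is computable. Let $\mathcal K$ be the closure of the set of pairs $(p,\rho)$ for which some law has average input distribution $p$ and $0\le\rho\le\Psi_\lambda/m$. Concatenation shows that $\mathcal K$ is convex. It is therefore cut out, for $\rho\ge0$, by the inequalities $\rho+\mathbb E_pc\le C_{\lambda,c}$ with rational $c$.

Finite families of these inequalities, with rational upper bounds on their right sides, give polytopes decreasing to $\mathcal K$. By compactness, maximizing $\rho/\|p\|$ over these polytopes with $p(0)\le1-t$ gives upper bounds converging to the corresponding maximum over $\mathcal K$. By Theorem 1, that maximum is within $(\lambda+1)\kappa t\log(1/t)$ of $L_\lambda$. ∎

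## VI. Proof of Theorem 3

### A. Achievability

Dilute a single-letter law by a factor $s$. Its unconditional divergences are then $O(s^2)$, so $I(T;Y_k)$ becomes $s\,d_k(T)-O(s^2)$. Conditional informations and $\pi$ are multiplied by $s$. Hence, in computing $\mathcal L^{(1)}$, we may replace $I(T;Y_k)$ by $d_k(T)$ in all three bounds of the pentagon.

Take $T$ to be the variable $V$ of (1), let $U=X$, and let the third auxiliary be constant. This gives $\mathcal S\subseteq\mathcal L^{(1)}\subseteq\mathcal L$.

### B. Converse

We use the outer bound of Nair and El Gamal [19], with the key appended to both auxiliaries. For any code, put $I_k=I(M_k;\mathbf Y_k|S)/n$. There is a single-letter law of $(U,V,X)$, with $P_X$ the code's average input distribution, such that
$$I_2\le I(V;Y_2),$$
$$I_1+I_2\le\min\{I(V;Y_2)+I(X;Y_1|V),\ I(U;Y_1)+I(X;Y_2|U)\}.$$
By (F1), $I_2\le d_2(V)$ and $I_1+I_2\le d_2(V)+d_1(X)-d_1(V)$.

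To reach (1), it remains to show $I_1+I_2\le d_1(X)$. If $f_1\ge f_2$, this follows from the last inequality. For a more capable channel, it follows from
$$I(U;Y_1)+I(X;Y_2|U)\le I(X;Y_1)\le d_1(X).$$
Section IV-C now gives $\mathcal L\subseteq\mathcal S$.

For a less noisy channel, $I(T;Y_1)\ge I(T;Y_2)$ for every $T$. Apply this to a dilution of an input distribution $p$ and let $s\to0$. The result is $f_1(p)\ge f_2(p)$, which completes part (a).

### C. Binary Channels

For binary input, the two conditions in part (a) read $g\ge0$ and $g\le g(1)$. Suppose both fail. Choose $p_1,p_2>0$ with $g(p_1)<0$ and $g(p_2)>g(1)$.

Let $T\in\{1,2\}$, with $P(X=1|T=j)=p_j$ and a fraction $\nu$ of the pulses occurring under $T=1$. Under $T=1$, set $U=X$ and make $V$ constant. Under $T=2$, do the reverse. After dilution, the sum rate per pulse is
$$\min\Big\{\nu D_1+(1-\nu)\big(D_2+g(p_2)\big),\ \ \nu\big(D_1-g(p_1)\big)+(1-\nu)D_2\Big\}.$$
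Both terms exceed $D_1$ when $\nu<1$ is close to $1$. The sum rate in (2) is at most $D_1$, so part (b) follows.

For part (c), a receiver whose output is independent of the input makes the claim immediate. Otherwise put $r_k=W_k(1|0)$ and $\Delta_k=W_k(1|1)-r_k\ne0$. Then
$$\frac1{f_k''(p)}=\frac{(r_k+p\Delta_k)(1-r_k-p\Delta_k)}{\Delta_k^2}.$$
This quadratic has leading coefficient $-1$ for both receivers. The difference of the two quadratics is affine, so $f_1''-f_2''$ changes sign at most once.

Now $(p^2g')'=p(f_1''-f_2'')$, and $p^2g'$ vanishes at $0$. Hence $g$ has at most one turning point. Recall that $g(0)=0\le g(1)$. If $g$ first rises and then falls, then $g\ge0$. If it first falls and then rises, then $g\le g(1)$. A monotone $g$ satisfies both conditions. Part (b) applies in every case. ∎

## VII. Extensions

In an *X channel*, each of $J$ transmitters has an independent message for each of two receivers. Let all inputs and both receivers' outputs be binary, with positive transition probabilities to the receivers. Each transmitter shares its own key with the receivers. Messages, keys and local randomness are independent across transmitters.

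The warden satisfies the assumptions of Section II, with the all-zero tuple as the off symbol. Let $Q_j$ be its output law when only transmitter $j$ sends a pulse. For a probability vector $\boldsymbol\alpha$, put
$$\chi^2(\boldsymbol\alpha)=\chi^2\Big(\sum_j\alpha_jQ_j\,\Big\|\,Q_0\Big).$$
Silencing all transmitters except $j$ leaves a binary DM-BC. Let $\mathcal S_j$ be its per-pulse region (2), with coordinates in the original order of the receivers.

**Theorem 4.** The covert capacity region of this X channel consists of the tuples
$$(L_{j1},L_{j2})=\frac{\alpha_j\,(R_{j1},R_{j2})}{\sqrt{\chi^2(\boldsymbol\alpha)/2}},\qquad (R_{j1},R_{j2})\in\mathcal S_j,\quad j\in[J],$$
as $\boldsymbol\alpha$ ranges over all probability vectors.

*1) Achievability.* Each transmitter independently uses the scheme of Section IV-B, with $(1-\eta)\alpha_j\sqrt{2n\delta_n/\chi^2(\boldsymbol\alpha)}$ expected pulses in its codeword. The inputs are independent and i.i.d., so the covertness constraint follows from (3).

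Each codeword occupies $O(\sqrt{n\delta_n})$ positions. Other transmitters' pulses have density $O(\sqrt{\delta_n/n})$. The probability that any codeword position is disturbed is thus $O(\delta_n)\to0$, and TIN decoding succeeds.

*2) Converse.* Let $p_{ji}$ be the pulse probability of transmitter $j$ at time $i$. Put $w_j=\sum_ip_{ji}$, $w=\sum_jw_j$ and $\alpha_j=w_j/w$. Pinsker's inequality and the convex hull assumption give
$$\sum_i\Big(\sum_jp_{ji}\Big)^2=O(\delta_n).$$
By independence, the expected number of times at which two transmitters both send a pulse is $O(\delta_n)$. The warden's average marginal is therefore
$$Q_0+\sum_j\frac{w_j}{n}(Q_j-Q_0)+O(\delta_n/n).$$
As in Section IV-C, it follows that $w\sqrt{\chi^2(\boldsymbol\alpha)/2}\le(1+o(1))\sqrt{n\delta_n}$.

Fix $j$, and reveal all other transmitters' inputs and keys to the receivers. At positions where the others are silent, the channel is the DM-BC of transmitter $j$. At the remaining positions, use as reference the output law with transmitter $j$ off. These positions then contribute at most a constant times the expected number of pulses of $j$ among them, which is $O(\delta_n)$.

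Up to this error, the two mutual informations of transmitter $j$ are bounded by a pair in an $n$-letter pentagon of its DM-BC. By Theorems 1 and 3, that pair lies in $w_j\mathcal S_j$. Fano's inequality and a convergent subsequence of $\boldsymbol\alpha$ complete the proof. ∎

## VIII. Conclusion

We showed that the covert capacity problem for the two-receiver DM-BC is equivalent to the ordinary one under input costs. One reduction overlays sparse codes and treats interference as noise. The other forces both receivers to agree on the pulse positions. Together with [10], this proves that Marton's scheme is not optimal for covert communication.

Covertness does simplify binary channels: superposition coding is optimal whenever the input and outputs are binary, and the binary X channel splits into such broadcast problems. Our counterexample uses a large input alphabet. Whether Marton's scheme is optimal for every binary-input covert DM-BC remains open.

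## References

[1] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, 2013.

[2] L. Wang, G. W. Wornell, and L. Zheng, "Fundamental limits of communication with low probability of detection," *IEEE Trans. Inf. Theory*, 2016.

[3] M. R. Bloch, "Covert communication over noisy channels: A resolvability perspective," *IEEE Trans. Inf. Theory*, 2016.

[4] K. S. K. Arumugam and M. R. Bloch, "Covert communication over a $K$-user multiple-access channel," *IEEE Trans. Inf. Theory*, 2019.

[5] K.-H. Cho and S.-H. Lee, "Treating interference as noise is optimal for covert communication over interference channels," arXiv preprint, Mar. 2020.

[6] V. Y. F. Tan and S.-H. Lee, "Time-division is optimal for covert communication over some broadcast channels," *IEEE Trans. Inf. Forensics Security*, 2019.

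[7] Y. Steinberg and M. Wigger, "Covert capacity of degraded broadcast channels," arXiv:2605.09353, 2026.

[8] "Marton's inner bound for covert communications," arXiv:2612.09981, 2026.

[9] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

[10] M. Huang, Y. Liu, and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869, 2026.

[11] C. Nair, L. Xia, and M. Yazdanpanah, "Sub-optimality of Han–Kobayashi achievable region for interference channels," in *Proc. IEEE ISIT*, 2015.

[12] S. Verdú, "On channel capacity per unit cost," *IEEE Trans. Inf. Theory*, 1990.

[13] A. Lapidoth, İ. E. Telatar, and R. Urbanke, "On wide-band broadcast channels," *IEEE Trans. Inf. Theory*, 2003.

[14] Y. Geng, A. Gohari, C. Nair, and Y. Yu, "On Marton's inner bound and its optimality for classes of product broadcast channels," *IEEE Trans. Inf. Theory*, 2014.

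[15] V. Anantharam, A. Gohari, and C. Nair, "On the evaluation of Marton's inner bound for two-receiver broadcast channels," *IEEE Trans. Inf. Theory*, 2019.

[16] H. Kim, B. Nachman, and A. El Gamal, "Superposition coding is almost always optimal for the Poisson broadcast channel," *IEEE Trans. Inf. Theory*, 2016.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[18] M. Sion, "On general minimax theorems," *Pacific J. Math.*, 1958.

[19] C. Nair and A. El Gamal, "An outer bound to the capacity region of the broadcast channel," *IEEE Trans. Inf. Theory*, 2007.
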